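\documentclass[11pt,a4paper,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\bar{\mathcal D}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notation}
}

\begin{document}

\par\noindent{\LARGE\bf Coverings, Lax pairs and B\"acklund transformations\\ of multidimensional nonlinear Schr\"odinger equations\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
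We prove that nonlinear Schr\"odinger equations with analytic potentials and modular nonlinearities in space dimension $n\geqslant2$ have no nontrivial differential coverings whose fibers are parameterized by functions of fewer than $n$ variables. Coverings of this size include those given by Lax pairs and B\"acklund transformations. They may be infinite-dimensional, nonlinear and of any order. It follows that every Lax pair of differential operators for such an equation is fake. Moreover, every B\"acklund transformation from such an equation to an equation of Schr\"odinger type is a finite-parameter family of point transformations. The results apply, in particular, to the cubic equation in space dimensions two and three. Neither the bound on~$n$ nor the bound on the size of the fibers can be relaxed.
}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

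The cubic Schr\"odinger equation with one space variable is solvable by inverse scattering~\cite{ZSh}, and much of its theory rests on its Lax pair and its B\"acklund transformation. Models of light beams, plasma waves and quantum condensates, however, involve two or three space variables, external potentials and other nonlinearities. Exact solutions of these models, and relations between them, have mostly been found by means of point transformations.

Point transformations of such equations are well understood. Lie symmetries of the autonomous semilinear equations were classified in every dimension in~\cite{NP}, and normalized classes of Schr\"odinger equations were studied in~\cite{PKE}. Kurujyibwami and Popovych~\cite{KP} computed the equivalence groupoids of a chain of classes $\mathscr N\supset\mathscr F_1\supset\mathscr S$, which consist, respectively, of the equations
\begin{gather}
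i\psi_t+G(t,x,\psi,\psi^*,\nabla\psi,\nabla\psi^*)\psi_{aa}+F(t,x,\psi,\psi^*,\nabla\psi,\nabla\psi^*)=0,\quad G\ne0,\label{eq:N}\\
i\psi_t+\psi_{aa}+F(t,x,\psi,\psi^*)=0,\label{eq:F1}\\
i\psi_t+\psi_{aa}+S(t,x,\rho)\psi=0,\quad \rho:=|\psi|,\quad S_\rho\ne0.\label{eq:S}
\end{gather}
They also carried out the group classification for $S=f(\rho)+V(t,x)$ in space dimension two. The linear case is treated in~\cite{KPP}. These results leave open whether point transformations are all there is. A Lax pair, a B\"acklund transformation or a linearization of Cole--Hopf type would be invisible to them.

It is generally believed that no such structure exists when $n\geqslant2$. The evidence comes from the Painlev\'e test~\cite{ARS} and from the analysis of wave resonances and additional integrals by Zakharov and Schulman~\cite{ZS1,ZS2}. A further test, adapted to several space variables, is based on quasi-local symmetries~\cite{MY,MNW}. These methods examine expected consequences of integrability. They do not by themselves exclude a Lax pair of unknown order and matrix size. Such an exclusion also needs a precise notion of triviality, since fake Lax pairs are abundant~\cite{CN,Sak}.

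The natural setting for the question is the theory of differential coverings~\cite{KV}. For equations with two independent variables, Igonin~\cite{Igonin} used it to prove the nonexistence of certain B\"acklund transformations. The closest earlier result to ours is due to Marvan~\cite{Marvan}. He showed that determined systems with more than two independent variables have no nontrivial zero-curvature representations by finite matrices. This applies equally to integrable and nonintegrable systems, because multidimensional Lax pairs define infinite-dimensional coverings. For the Kadomtsev--Petviashvili and Davey--Stewartson systems, for instance, the eigenfunctions depend on arbitrary functions of $n-1=1$ variable. Within the special class of dispersionless Lax pairs, obstructions were obtained by Calderbank and Kruglikov~\cite{CK}.

In this paper we settle the question for the whole class~$\mathscr S$ with analytic~$S$. We call a covering \emph{small} if its fibers depend on functions of at most $n-1$ variables. We call an equation~\eqref{eq:F1} \emph{essentially nonlinear} if there is no open set on which a nontrivial combination $v_1(t,x)F+v_2(t,x)F^*$ is affine in $(\psi,\psi^*)$. All equations from~$\mathscr S$ have this property. Our main result, Theorem~\ref{thm:Main}, states that \emph{for $n\geqslant2$ every small covering of an essentially nonlinear equation is trivial}. Roughly speaking, its nonlocal variables are local functions of~$\psi$ in disguise. We deduce that all Lax pairs of differential operators are fake, and that B\"acklund equivalence between equations from~$\mathscr S$ and equations from~$\mathscr N$ is the same as point equivalence.

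The proof uses three known ideas. The first is to attach to a covering a solution of the adjoint linearized equation, as with squared eigenfunctions and Marvan's characteristic element. The second is the symbolic representation of differential functions~\cite{GD,MNW}. The third is the three-wave resonance condition of~\cite{ZS1,ZS2}. What makes them work together here is that every nonlocal variable of a small covering has canonical first and second variations, and the poles of their symbols cannot contain the resonance quadrics.

All results are local and concern the real-analytic category. Nonlocal objects that are not defined by differential equations, such as wave operators, are outside their scope.

\begin{notation*}
We assume $n\geqslant2$ and put $x=(x_1,\dots,x_n)$, $x_0:=t$. The indices $a,b$ run from $1$ to~$n$, the index $\mu$ runs from $0$ to~$n$, and $\nu$ is a multi-index. The indices $\alpha,\beta,\gamma,\epsilon$ take the values~$\pm1$. Repeated indices other than $\alpha,\beta,\gamma,\nu$ are summed. The total derivatives are $\D_\mu$, with $\D_t:=\D_0$ and $\Delta:=\D_a\D_a$. The star denotes complex conjugation and the dagger denotes the formal adjoint without conjugation. With $u^+=\psi$, $u^-=\psi^*$, $f^+=iF$ and $f^-=-iF^*$, the equation~\eqref{eq:F1}, denoted by~$\cL_F$, and its linearization $\D_t-\ell$ are given by
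\[
u^\alpha_t=i\alpha\Delta u^\alpha+f^\alpha(t,x,u),\qquad
\ell^\alpha_\beta=i\alpha\delta^\alpha_\beta\Delta+f^\alpha_\beta .
\]
Greek subscripts of $f$ denote derivatives with respect to~$u^\pm$. The equation~\eqref{eq:S} is denoted by~$\cL_S$.
\end{notation*}

The rest of the paper is arranged as follows. Section~\ref{sec:Cov} defines small and trivial coverings. Variations of nonlocal variables are constructed in Section~\ref{sec:Var}. In Section~\ref{sec:Res} we use them to prove a vanishing result for linear Schr\"odinger systems whose potentials depend on~$\psi$. Section~\ref{sec:Main} contains the main theorem and shows that its assumptions are needed. Lax pairs, including those with nonlocal coefficients, are treated in Section~\ref{sec:Lax}, and B\"acklund transformations in Section~\ref{sec:BT}.

\section{Small and trivial coverings}\label{sec:Cov}

The \emph{local coordinates} on the infinite prolongation of~$\cL_F$ are $t$, $x$ and the spatial derivatives~$u^\alpha_\nu$. A \emph{covering} of~$\cL_F$ is obtained by adjoining at most countably many real \emph{nonlocal variables} and extending the $\D_\mu$ to commuting real vector fields on the enlarged space~\cite{KV}. Each real coordinate ranges over an interval. By~$\cA$ we denote the field of quotients of complex-valued analytic functions, each depending on finitely many coordinates. The coefficients of the $\D_\mu$ belong to~$\cA$. A compatible system of differential equations for additional unknown functions that imposes no constraint on~$\psi$ defines a covering near a generic point. Its parametric derivatives serve as the nonlocal variables.

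Put $\cD=\cA[\D_1,\dots,\D_n]$ and $\bD=\cA[\D_0,\dots,\D_n]$, and let $\cD_s$ and $\bD_s$ be the subspaces of operators of order at most~$s$. We use standard facts on these rings and on Hilbert polynomials of their modules, see~\cite{Bjork}. In particular, $\cD$ is a Noetherian domain and has a two-sided skew field of fractions~$\cQ$. Modules are left modules, and dimensions and unmarked tensor products are taken over~$\cA$.

An element of a module is \emph{torsion} if a nonzero operator from~$\cD$ annihilates it. The torsion elements of a $\bD$-module form a $\bD$-submodule, since $Pc=0$ implies $P\D_tc=-\D_t(P)c$. A module has \emph{no finite part} if it has no nonzero finite-dimensional $\cD$-submodule. A $\bD$-module is \emph{small} if it is generated by a finite-dimensional subspace~$E$ with $\dim\bD_sE=O(s^{n-1})$. A small module is torsion, because $\dim\cD_s$ grows like~$s^n$. Conversely, a torsion $\bD$-module that is finitely generated over~$\cD$ is small.

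Let $\Omega$ be the $\cA$-span of the contact forms $\delta g:=\mathrm dg-(\D_\mu g)\,\mathrm dx_\mu$, $g\in\cA$. It is a $\bD$-module with $\D_\mu\delta g=\delta\D_\mu g$. The local coordinates give the $\bD$-submodule $\Omega_0=\cD\,\delta u^+\oplus\cD\,\delta u^-$, which is free over~$\cD$.

\begin{definition}\label{def:Cov}
A covering is \emph{constrained} if $\Omega/\Omega_0$ is torsion, and \emph{small} if $\Omega/\Omega_0$ is small. It is \emph{trivial} if the partial derivatives with respect to all local coordinates~$y$ lift to commuting vector fields~$\hat\p_y$ such that every function is annihilated by all but finitely many of them and
$\D_\mu=\sum_y(\D_\mu y)\,\hat\p_y$.
\end{definition}

Thus a covering is constrained if every nonlocal variable satisfies some differential equation in the space variables with local coefficients. Examples are $\Delta^{-1}\rho^2$ and the quasi-local functions of~\cite{MY}. It is small if finitely many unknown functions generate it and only $O(s^{n-1})$ of their derivatives up to order~$s$ are independent for fixed~$\psi$. This holds for every system that consists of an evolution equation for finitely many unknowns together with a spatial differential constraint on each of them.

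For finitely many nonlocal variables, the Frobenius theorem shows that triviality has its usual meaning: the variables can be chosen so that $\D_\mu w=0$. In general it means that the covering system can be solved by local functions, for all~$\psi$ at once.

\begin{lemma}\label{lem:Local}
Let $g$ be a finite tuple of real functions on a trivial covering. Let $y$ be a finite tuple of real local coordinates, including $t$ and~$x$, such that the lifts associated with the other local coordinates annihilate~$g$. For any $s$ and a generic point~$p$ there is an analytic tuple $W(y)$ with the following properties. The total derivatives of $W$ and~$g$ up to order~$s$ coincide at~$p$. Every analytic relation between these derivatives of~$g$ and the local coordinates that holds near~$p$ remains valid when $g$ is replaced by~$W$.
\end{lemma}

\begin{proof}
Order the functions $\hat\p_y^\nu g^j$ first by $|\nu|$ and then lexicographically. Call one of them principal if it is functionally dependent on the local coordinates and the preceding functions, and parametric otherwise. Near a generic point, a principal derivative is an analytic function of local coordinates and preceding parametric derivatives. Applying the lifts that annihilate~$g$, we see that only the local coordinates~$y$ occur in it. Applying~$\hat\p_y$, we see that derivatives of principal derivatives are principal.

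By Dickson's lemma, all these expressions follow by differentiation from finitely many of them, which form an orthonomic system~$\mathcal W$ for $W(y)$. This system is passive because the local coordinates and the parametric derivatives are functionally independent. We may assume that $s$ is not less than its order. By Riquier's existence theorem~\cite{Riquier}, $\mathcal W$ has an analytic solution whose parametric derivatives at $y(p)$ equal those of~$g$ at~$p$ up to order~$s$ and vanish in higher orders.

The total derivatives of $g$ and~$W$ are given by the same expressions in local coordinates and parametric derivatives. In terms of these independent quantities any relation satisfied by~$g$ is an identity, so it holds for~$W$.
\end{proof}

\section{Variations of nonlocal variables}\label{sec:Var}

In this section the covering is assumed to be constrained. Let $k$ and~$l$ be $n$-tuples of indeterminates. Denote by~$\Sigma_1$ the space of formal sums $\sum_{j\leqslant m}R_j$, where $R_j\in\cA(k)$ is homogeneous of degree~$j$. The nonzero component of highest degree is the \emph{leading component}, and its degree is the \emph{order}. With the composition
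\[
R\circ\tilde R=\sum_\nu\frac1{\nu!}(\p_k^\nu R)\,\D^\nu\tilde R,
\]
$\Sigma_1$ is the skew field of formal pseudodifferential operators. It contains $\cD$ as the set of polynomials in~$k$, and hence it contains~$\cQ$. Denote by $\Sigma_2$ the analogous space of sums of homogeneous rational functions of $(k,l)$ whose denominators are \emph{admissible}, that is, of the form
\begin{equation}\label{eq:Denom}
p_1(k)\,p_2(l)\,p_3(k+l)
\end{equation}
with nonzero homogeneous polynomials $p_1$, $p_2$ and~$p_3$ over~$\cA$. Total derivatives act on symbols through their coefficients.

Let $\cR=\cA\oplus\mathfrak n$, where $\mathfrak n=\Sigma_1^2\oplus\Sigma_2^4$. We write its elements as $(g,R,H)$ with $R=(R_\beta)$ and $H=(H_{\beta\gamma})$. This is a commutative $\cA$-algebra with $\mathfrak n^3=0$ under the product
\[
(0,R,H)(0,\tilde R,\tilde H)=\big(0,\,0,\,R_\beta(k)\tilde R_\gamma(l)+\tilde R_\beta(k)R_\gamma(l)\big).
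\]
Define
\begin{gather*}
\mathbf D_a(g,R,H)=\big(\D_ag,\ (k_a+\D_a)R,\ (k_a+l_a+\D_a)H\big),\\
\mathbf D_t(g,R,H)=\big(\D_tg,\ \D_tR+R\circ\ell,\ \D_tH+H\circ_1\ell+H\circ_2\ell+R\diamond f\big).
\end{gather*}
Here $(R\circ\ell)_\beta=R_\epsilon\circ\ell^\epsilon_\beta$, $(R\diamond f)_{\beta\gamma}=(R_\epsilon\circ f^\epsilon_{\beta\gamma})(k+l)$,
\[
(H\circ_1\ell)_{\beta\gamma}=i\beta k^2H_{\beta\gamma}+\sum_\nu\frac1{\nu!}(\p_k^\nu H_{\epsilon\gamma})\,\D^\nu f^\epsilon_\beta,
\]
and $\circ_2$ acts in the same way on $(l,\gamma)$. By the Leibniz rule, these right compositions commute with the $\mathbf D_a$. Hence the $\mathbf D_\mu$ are commuting derivations of~$\cR$.

The $\mathbf D_a$ turn $\Sigma_1$, $\Sigma_2$ and $\mathfrak n$ into $\cD$-modules. A nonzero $P\in\cD$ with principal symbol~$p$ acts on them as multiplication by $p(k)$ or $p(k+l)$, up to terms of lower order. It therefore acts bijectively, so these modules are vector spaces over~$\cQ$. Consequently, \emph{a $\cD$-linear map into any of them extends uniquely from a submodule with torsion quotient to the whole module}. We call this the extension principle.

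\begin{lemma}\label{lem:Theta}
There is a ring homomorphism $\Theta\colon\cA\to\cR$, $\Theta g=(g,g',g'')$, that satisfies the chain rule, fixes $t$ and~$x$, and has the properties $\Theta u^\alpha=(u^\alpha,\delta^\alpha_\beta,0)$ and $\Theta\D_\mu=\mathbf D_\mu\Theta$.
\end{lemma}

\begin{proof}
Let $z^i$ be the coordinates other than $t$ and~$x$, and write $g_{,i}=\p g/\p z^i$. The chain rule means that $\Theta g=g+g_{,i}\zeta^i+\frac12g_{,ij}\zeta^i\zeta^j$ with $\zeta^i=\Theta z^i-z^i$.

By the extension principle, there is a unique $\cD$-linear map $\lambda\colon\Omega\to\Sigma_1^2$ with $\lambda(\delta u^\alpha)_\beta=\delta^\alpha_\beta$. Let $\mathcal J$ be the algebra of polynomials in commuting symbols~$\delta z^i$ over~$\cA$, without constant term and truncated at degree two. Put $\jmath g=g_{,i}\delta z^i+\frac12g_{,ij}\delta z^i\delta z^j$ and extend $\D_a$ to a derivation of~$\mathcal J$ by $\D_a\delta z^i=\jmath(\D_az^i)$. Taylor's formula gives $\D_a\jmath=\jmath\D_a$. Hence $\mathcal J$ is a $\cD$-module, and $\mathcal J/\mathcal J^2=\Omega$.

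The submodule spanned by $\mathcal J^2$ and the $\delta u^\alpha_\nu$ has the torsion quotient $\Omega/\Omega_0$. On this submodule, define a $\cD$-linear map~$\Lambda$ into~$\mathfrak n$ by
\[
\Lambda(\delta u^\alpha_\nu)=(0,k^\nu\delta^\alpha_\beta,0),\qquad
\Lambda(\omega\tilde\omega)=(0,\lambda\omega,0)(0,\lambda\tilde\omega,0),
\]
and extend it to~$\mathcal J$. Its $\Sigma_1^2$-component equals~$\lambda$ by uniqueness, so $\Lambda$ is multiplicative. Then $\Theta g:=g+\Lambda(\jmath g)$ satisfies the chain rule and intertwines $\D_a$ with~$\mathbf D_a$.

Consider $\Xi:=\Theta\D_t-\mathbf D_t\Theta\colon\cA\to\mathfrak n$. It satisfies $\Xi g=\Theta(g_{,i})\,\Xi z^i$ and $\Xi\D_a=\mathbf D_a\Xi$. It vanishes on~$u^\alpha$, since both terms give $(u^\alpha_t,\ell^\alpha_\beta,f^\alpha_{\beta\gamma})$. It thus defines a $\cD$-linear map $\Omega/\Omega_0\to\mathfrak n$, where functions now act on~$\mathfrak n$ through~$\Theta$. This changes the action of $P\in\cD$ only by a triangular term, so nonzero operators still act bijectively. Since $\Omega/\Omega_0$ is torsion, $\Xi=0$.
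\end{proof}

For a local function $g$, the symbols $g'$ and~$g''$ are those of its first and second Fr\'echet derivatives. In general $g'=\lambda(\delta g)$, the values of~$\lambda$ lie in~$\cQ^2$, and
\begin{equation}\label{eq:LambdaT}
\lambda(\D_t\omega)=\D_t(\lambda\omega)+\lambda\omega\circ\ell,\qquad\omega\in\Omega.
\end{equation}

We also need variations of elements of a $\bD$-module~$Z$. Define $\cR_Z=Z\oplus\mathfrak n_Z$ in the same way as~$\cR$, with homogeneous components tensored by~$Z$. It is a $\bD$-module in which functions act through~$\Theta$ and $\D_\mu$ acts as~$\mathbf D_\mu$. Nonzero operators from~$\cD$ act bijectively on~$\mathfrak n_Z$. A \emph{variation of~$Z$} is a $\bD$-linear section $c\mapsto(c,c',c'')$ of the projection $\cR_Z\to Z$.

\begin{lemma}\label{lem:ModVar}
{\rm(i)} Let $\pi\colon Z_0\to Z$ be a morphism of $\bD$-modules with torsion kernel and torsion cokernel. If $Z_0$ has a variation, then so does~$Z$. In particular, every torsion $\bD$-module has a variation.

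{\rm(ii)} If $Z_1$ and $Z_2$ have variations, then so does $Z_1\otimes Z_2$.
\end{lemma}

\begin{proof}
(i) Let $\sigma\colon Z_0\to\cR_Z$ be the variation of~$Z_0$ followed by the map induced by~$\pi$. Let $\Gamma$ be the $\bD$-submodule of the elements of~$\cR_Z$ that are torsion modulo $\sigma(Z_0)$. It suffices to show that $\Gamma$ projects bijectively onto~$Z$.

For $c\in Z$, choose $P\ne0$ and $c_0$ with $Pc=\pi c_0$. Since $P$ is surjective on~$\mathfrak n_Z$, there is a lift $\hat c$ of~$c$ with $P\hat c=\sigma c_0$. This proves surjectivity. If $\hat c\in\mathfrak n_Z$ and $P\hat c=\sigma c_0$ with $P\ne0$, then $\pi c_0=0$. Hence $c_0$ is torsion, so $\hat c$ is torsion, and $\hat c=0$. The last assertion is the case $Z_0=0$.

(ii) Multiply the two variations using the product $\cR_{Z_1}\times\cR_{Z_2}\to\cR_{Z_1\otimes Z_2}$.
\end{proof}

\section{Resonances and linear Schr\"odinger systems}\label{sec:Res}

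The covering is still assumed to be constrained. The \emph{resonance forms} are
\[
\Phi_{\alpha\beta\gamma}=\alpha(k+l)^2+\beta k^2+\gamma l^2,\qquad k^2:=k_ak_a.
\]
Since $\alpha\beta+\beta\gamma+\gamma\alpha\in\{-1,3\}$, each of them is a nondegenerate quadratic form in $2n\geqslant4$ variables. It is therefore irreducible over any extension of~$\cA$, and \emph{it divides no admissible denominator}~\eqref{eq:Denom}. For $n=1$ this fails whenever the three signs are not all equal. Below, divisibility by a resonance form is understood in the ring of rational functions with admissible denominators.

\begin{lemma}\label{lem:Resonance}
Let $r_1,r_2,r_3\in\cA(k)$ be homogeneous of the same degree $m<0$. If $r_1(k)+r_2(l)+r_3(k+l)$ is divisible by a resonance form~$\Phi$, then $r_1=r_2=r_3=0$.
\end{lemma}

\begin{proof}
We work over the algebraic closure of~$\cA$. The statement is symmetric in the three vectors $k$, $l$ and $-k-l$. We may therefore assume that $\Phi$ is proportional to $k\cdot l$ or to $k^2+k\cdot l+l^2$.

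In the first case, at a generic point of the quadric $k\cdot l=0$ we have $s^mr_1(k)+r_2(l)+r_3(sk+l)=0$ identically in~$s$. The last two terms are regular at $s=0$, so $r_1=0$. In the same way $r_2=0$, and then $r_3=0$.

In the second case, by symmetry it suffices to exclude $r_1\ne0$. If $r_1\ne0$, its reduced denominator is not constant. Since $n\geqslant2$, there is $k_0\ne0$ at which the denominator vanishes and the numerator does not. Consider the hypersurface
\[
Y=\{l\mid l^2+k_0\cdot l+k_0^2=0\}.
\]
It has an irreducible component that is neither a cone with vertex~$0$ nor a cone with vertex~$-k_0$. Indeed, if $k_0^2\ne0$, then $Y$ contains neither of these points. If $k_0^2=0$, then $Y$ is the isotropic cone with vertex $-k_0/2$. For $n\geqslant3$ it is irreducible and has no other vertex. For $n=2$ it consists of two lines, and we take the one that is not parallel to~$k_0$.

The denominators of $r_2$ and~$r_3$ are homogeneous. Hence this component contains a point~$l_0$ such that $r_2$ is regular at~$l_0$ and $r_3$ is regular at $k_0+l_0$. Multiplying the given sum by the three denominators, we obtain a polynomial that is divisible by~$\Phi$ and does not vanish at $(k_0,l_0)$. This contradicts $\Phi(k_0,l_0)=0$.
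\end{proof}

\begin{lemma}\label{lem:Transport}
If a $\cD$-module $Z$ has no finite part, then $k_a\D_a$ is injective on $\cA(k)\otimes Z$.
\end{lemma}

\begin{proof}
Let $k_a\D_a(h/p)=0$, where $h\in\cA[k]\otimes Z$ and $0\ne p\in\cA[k]$. Then $p\,k_a\D_ah=(k_a\D_ap)h$. Let $E\subset Z$ be the span of the coefficients of~$h$, and filter $\cD E$ by the subspaces $\cD_sE$. The associated graded module is generated by~$E$ over $\cA[\xi]$, where $\xi_a$ is the symbol of~$\D_a$. In degree one the above equation gives $(k\cdot\xi)h=0$.

After inverting~$\xi_b$, the element $k\cdot\xi$ is a polynomial in~$k_b$ with invertible leading coefficient, so it is not a zero divisor. Hence $E$ is annihilated by a power of each~$\xi_b$. It follows that $\cD E$ is finite-dimensional, and so $h=0$.
\end{proof}

We call a $2\times2$ matrix $U=U(t,x,u)$ \emph{nondegenerate} if its derivatives of positive orders with respect to~$u$ have no common nonzero null vector. The common kernel is stable under differentiation with respect to~$u$. If it is nonzero, then on some open set it contains a nonzero vector $v(t,x)$, and $Uv$ does not depend on~$u$. In particular, the transpose of $(f^\alpha_\beta)$ is nondegenerate if $\cL_F$ is essentially nonlinear.

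\begin{lemma}\label{lem:ClassS}
Every equation from the class~$\mathscr S$ is essentially nonlinear, and the matrix $(f^\alpha_\beta)$ is nondegenerate for it.
\end{lemma}

\begin{proof}
Put $M=u^+\p_{u^+}-u^-\p_{u^-}$. Then $Mf^\alpha=\alpha f^\alpha$ and $Mf^\alpha_\beta=(\alpha-\beta)f^\alpha_\beta$. If $v_\epsilon(t,x)f^\epsilon$ is affine in~$u$, then applying $M\pm1$ shows that both its summands are affine. Since $S_\rho\ne0$, this forces $v=0$. If $f^\alpha_\epsilon v^\epsilon(t,x)$ does not depend on~$u$, then applying $M$ gives $f^\alpha_{-\alpha}v^{-\alpha}=0$. Since $f^+_-=iS_\rho\psi^2/(2\rho)$ and its conjugate $f^-_+$ are nonzero, $v=0$.
\end{proof}

\begin{proposition}\label{pro:Vanishing}
Let $Z$ be a $\bD$-module that has a variation and no finite part, and let the matrix~$U$ be nondegenerate. If $c_+,c_-\in Z$ satisfy
\begin{equation}\label{eq:Lin}
\D_tc_\alpha+i\alpha\Delta c_\alpha+U^\epsilon_\alpha c_\epsilon=0,
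\end{equation}
then $c_+=c_-=0$.
\end{proposition}

\begin{proof}
Put $R_{\alpha\beta}=(c_\alpha')_\beta$ and $H_{\alpha\beta\gamma}=(c_\alpha'')_{\beta\gamma}$. Orders and leading components refer to these arrays as a whole, and the zero array has order~$-\infty$. Let $m$ be the order of~$R$ and $r$ its leading component. The symbol $O(j)$ stands for terms of order at most~$j$, and subscripts after a comma denote derivatives with respect to~$u^\pm$. The first and second variations of~\eqref{eq:Lin} are
\begin{gather}
i(\alpha+\beta)k^2R_{\alpha\beta}+2i\alpha\,k_a\D_aR_{\alpha\beta}+U^\epsilon_{\alpha,\beta}c_\epsilon=O(m),\label{eq:First}\\
i\Phi_{\alpha\beta\gamma}H_{\alpha\beta\gamma}+T_{\alpha\beta\gamma}=O(\operatorname{ord}H+1),\label{eq:Second}
\end{gather}
where
\[
T_{\alpha\beta\gamma}=(R_{\alpha\epsilon}\circ f^\epsilon_{\beta\gamma})(k+l)
+U^\epsilon_{\alpha,\gamma}R_{\epsilon\beta}(k)+U^\epsilon_{\alpha,\beta}R_{\epsilon\gamma}(l)+U^\epsilon_{\alpha,\beta\gamma}c_\epsilon .
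\]
By~\eqref{eq:Second}, either $T=0$, or the leading component of~$T$ is $-i\Phi_{\alpha\beta\gamma}$ times that of~$H$. Thus, whatever the order of~$H$ is, \emph{if $T=O(j)$, then the component of degree~$j$ of each $T_{\alpha\beta\gamma}$ is divisible by $\Phi_{\alpha\beta\gamma}$.}

\medskip\noindent{\bf 1.} Suppose that $m\geqslant0$. The terms of degree $m+2$ in~\eqref{eq:First} give $r_{\alpha\alpha}=0$. For $\beta=-\alpha$, the terms of degree $m+1$ give $k_a\D_ar_{\alpha\beta}=0$, and so $r_{\alpha\beta}=0$ by Lemma~\ref{lem:Transport}. This is a contradiction. Hence $m<0$.

\medskip\noindent{\bf 2.} Now $T=O(0)$, and its component of degree zero is $U^\epsilon_{\alpha,\beta\gamma}c_\epsilon$. It does not depend on $(k,l)$ and is divisible by a resonance form, so it vanishes.

Suppose that a derivative $\tilde U$ of~$U$ with respect to~$u$ satisfies $\tilde Uc=0$. The first variation of this identity is $\tilde U^\epsilon_\alpha R_{\epsilon\beta}+\tilde U^\epsilon_{\alpha,\beta}c_\epsilon=0$. The first term has negative order and the second has degree zero, so both vanish. By induction, all derivatives of~$U$ of order at least two annihilate $c$ and the columns of~$R$.

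\medskip\noindent{\bf 3.} Suppose that $R\ne0$. Then $T=O(m)$, and its component of degree~$m$ is
\[
r_{\alpha\epsilon}(k+l)f^\epsilon_{\beta\gamma}+U^\epsilon_{\alpha,\gamma}r_{\epsilon\beta}(k)+U^\epsilon_{\alpha,\beta}r_{\epsilon\gamma}(l).
\]
Expand it in a basis of~$Z$ and apply Lemma~\ref{lem:Resonance}. This gives $U^\epsilon_{\alpha,\gamma}r_{\epsilon\beta}=0$ for all $\alpha,\beta,\gamma$. The columns of~$r$ are therefore annihilated by all derivatives of~$U$ of positive order. Nondegeneracy implies $r=0$, a contradiction.

Thus $R=0$, and~\eqref{eq:First} reduces to $U^\epsilon_{\alpha,\beta}c_\epsilon=0$. Together with step~2 and nondegeneracy, this gives $c=0$.
\end{proof}

\section{Triviality of small coverings}\label{sec:Main}

\begin{lemma}\label{lem:Denom}
Let $q\in\Sigma_1$, and let $J$ be a left ideal of~$\cD$ such that the principal symbols of its elements have no common nonconstant factor. If $J\circ q\subset\cD$ or $q\circ J^\dagger\subset\cD$, then $q\in\cD$. The assumption on~$J$ holds whenever $\cD/J$ is finite-dimensional.
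\end{lemma}

\begin{proof}
If $q\notin\cD$, then after subtracting a differential operator we may assume that the leading component of~$q$ is not a polynomial. Its reduced denominator then divides the principal symbol of every element of~$J$, which is impossible. An ideal of finite codimension contains a monic operator in $\D_1$ alone and a monic operator in $\D_2$ alone.
\end{proof}

\begin{proposition}\label{pro:Local}
Consider a constrained covering of an essentially nonlinear equation~$\cL_F$. If $\Omega_1$ is a $\bD$-module with $\Omega_0\subset\Omega_1\subset\Omega$ and $\Omega_1/\Omega_0$ is small, then $\lambda(\Omega_1)\subset\cD^2$.
\end{proposition}

\begin{proof}
Let $I$ be the right $\cD$-module of the columns $P\in\cD^2$ such that $\lambda(\omega)\circ P\in\cD$ for all $\omega\in\Omega_1$. We have to show that $I=\cD^2$. By~\eqref{eq:LambdaT},
\[
\lambda(\omega)\circ\big(\D_t(P)-\ell\circ P\big)=\D_t\big(\lambda(\omega)\circ P\big)-\lambda(\D_t\omega)\circ P,
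\]
so $I$ is stable under $P\mapsto\D_t(P)-\ell\circ P$. Passing to adjoints, we obtain a $\bD$-module $Z=\cD^2/I^\dagger$, on which $\D_t$ acts by $P^\dagger\mapsto\D_t(P^\dagger)-P^\dagger\circ\ell^\dagger$. The classes $c_\pm$ of the unit rows generate~$Z$ and satisfy $\D_tc+\ell^\dagger c=0$. This is the system~\eqref{eq:Lin} with the nondegenerate matrix $U^\epsilon_\alpha=f^\epsilon_\alpha$.

The module $Z$ has no finite part. Indeed, suppose that the annihilator~$J$ of the class of~$P^\dagger$ has finite codimension. Then $\lambda(\omega)\circ P\circ J^\dagger\subset\cD$ for all $\omega\in\Omega_1$, and $P\in I$ by Lemma~\ref{lem:Denom}.

We next show that $Z$ is torsion. For a torsion $\cD$-module $N$ generated by a finite-dimensional subspace~$E$, write
\[
\dim\cD_sE=e(N)\frac{s^{n-1}}{(n-1)!}+O(s^{n-2}).
\]
The number $e(N)$ is a nonnegative integer, is independent of~$E$, and is additive in exact sequences. Since $\Omega_1/\Omega_0$ is small, $e$ is bounded on its finitely generated $\cD$-submodules. Choose such a submodule~$N$ with maximal $e(N)$, and let $\omega_1,\dots,\omega_j\in\Omega_1$ represent its generators. The entries of the $\lambda(\omega_i)$ have a common right denominator $P_0\in\cD\setminus\{0\}$, that is, $\lambda(\omega_i)\circ P_0\in\cD^2$.

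Take any $\omega\in\Omega_1$, and let $J$ be the annihilator of its class in $(\Omega_1/\Omega_0)/N$. By maximality, $e(\cD/J)=0$. A common nonconstant factor of the principal symbols of the elements of~$J$ would give $e(\cD/J)\geqslant1$, so there is none. Since $J\circ\lambda(\omega)\circ P_0\subset\cD^2$, Lemma~\ref{lem:Denom} gives $\lambda(\omega)\circ P_0\in\cD^2$. Hence $P_0^\dagger c_\pm=0$, and $Z$ is torsion.

By Lemma~\ref{lem:ModVar}, $Z$ has a variation. Proposition~\ref{pro:Vanishing} now gives $c_\pm=0$, that is, $I=\cD^2$.
\end{proof}

\begin{theorem}\label{thm:Main}
Let $n\geqslant2$. Every small covering of an analytic essentially nonlinear equation from the class~$\mathscr F_1$ is trivial. In particular, this holds for every analytic equation from the class~$\mathscr S$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pro:Local} with $\Omega_1=\Omega$, the symbol $g'$ is a row of polynomials in~$k$ for every $g\in\cA$. Define $\hat\p_{u^\beta_\nu}g$ as the coefficient of $k^\nu$ in~$g'_\beta$. These are vector fields that lift the corresponding partial derivatives, and each function is annihilated by all but finitely many of them.

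The generating operator $\p^k_\beta=\sum_\nu k^\nu\hat\p_{u^\beta_\nu}$ satisfies $\p^k_\beta\D_a=(k_a+\D_a)\p^k_\beta$. Therefore $\delta g\mapsto[\p^k_\beta,\p^l_\gamma]g$ is a $\cD$-linear map $\Omega\to\Sigma_2$. It vanishes on~$\Omega_0$, so it is zero by the extension principle. Hence the lifts commute.

Let $y$ and $y'$ run through the~$u^\beta_\nu$, and put $\hat\p_{x_\mu}=\D_\mu-\sum_y(\D_\mu y)\hat\p_y$. Identify $\cD^2$ with~$\Omega_0$. By~\eqref{eq:LambdaT}, $\lambda$ is then a $\bD$-linear projection $\Omega\to\Omega_0$. In other words,
\begin{equation}\label{eq:HatDelta}
\hat\delta g:=\lambda(\delta g)=\sum_y(\hat\p_yg)\,\delta y\quad\text{satisfies}\quad\hat\delta\D_\mu=\D_\mu\hat\delta .
\end{equation}
Comparing the coefficients of~$\delta y$, we get $[\hat\p_y,\D_\mu]=\sum_{y'}\p_y(\D_\mu y')\,\hat\p_{y'}$, which is equivalent to $[\hat\p_y,\hat\p_{x_\mu}]=0$. The commutativity of the total derivatives then implies that the $\hat\p_{x_\mu}$ commute with each other. Finally, $\lambda$ is unique and hence compatible with complex conjugation, so the lifts associated with real coordinates are real. The last assertion of the theorem follows from Lemma~\ref{lem:ClassS}.
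\end{proof}

\begin{remark}
The theorem is false for $n=1$, as the Zakharov--Shabat covering~\cite{ZSh} shows. It is also false for fibers that depend on functions of $n$ variables. For the covering $w_t=\rho^2$, triviality would give a row $w'\in\cD^2$ with $\D_t(w')+w'\circ\ell=(\psi^*,\psi)$. This is impossible, because the left-hand side is either zero or of order at least two.
\end{remark}

For autonomous equations, the assumption on~$F$ is also necessary.

\begin{corollary}
Let $n\geqslant2$, and let $F=F(\psi,\psi^*)$ be analytic. The equation~$\cL_F$ has a nontrivial small covering if and only if $\operatorname{Im}(e^{i\vartheta}F)$ is affine in $(\psi,\psi^*)$ for some real constant~$\vartheta$.
\end{corollary}

\begin{proof}
The space of the constant pairs $(v_1,v_2)$ for which $v_1F+v_2F^*$ is affine is stable under $(v_1,v_2)\mapsto(v_2^*,v_1^*)$. The stated condition thus means exactly that $\cL_F$ is not essentially nonlinear, and its necessity follows from Theorem~\ref{thm:Main}.

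Conversely, after multiplying $\psi$ by $e^{i\vartheta}$ we may assume that $\operatorname{Im}F=a_1p+a_2q+a_0$, where $\psi=p+iq$. Then $p_t+\Delta q+a_1p+a_2q+a_0=0$. Choose a polynomial $h(x)$ with $(\Delta+a_2)h=-a_0$. The compatible system
\[
(\Delta+a_2)w=p,\qquad w_t=-a_1w-q+h
\]
defines a small covering. It is not trivial, since $(\Delta+a_2)\circ w'=(\frac12,\frac12)$ has no solution in~$\cD^2$.
\end{proof}

The next statement allows nonlocal variables that obey no evolution equation, such as arbitrary quasi-local functions.

\begin{corollary}
In a constrained covering of an essentially nonlinear equation~$\cL_F$, let $Q\in\cA^2$ be a symmetry or a cosymmetry, that is, $\D_tQ=\ell Q$ or $\D_tQ=-\ell^\dagger Q$. Then $Q$ is local in the sense that its Fr\'echet derivative~$Q'$ is a differential operator.
\end{corollary}

\begin{proof}
The module $\Omega_1=\Omega_0+\cD\,\delta Q^++\cD\,\delta Q^-$ is stable under~$\D_t$. The quotient $\Omega_1/\Omega_0$ is torsion and finitely generated over~$\cD$, hence small. Apply Proposition~\ref{pro:Local}.
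\end{proof}

\section{Lax pairs}\label{sec:Lax}

We consider Lax pairs in the general form introduced by Manakov~\cite{Manakov},
\begin{equation}\label{eq:Lax}
L\phi=0,\quad\phi_t=A\phi,\qquad\text{where}\quad\D_t(L)+LA=BL.
\end{equation}
Here $\phi$ has $N$ components, $L$, $A$ and~$B$ are matrices over~$\cD$, and $L$ has rank~$N$ over~$\cQ$. The last condition says that $L\phi=0$ is not underdetermined. It holds, for example, if $L$ is square and its principal symbol has a nonzero determinant. A spectral parameter may enter in any way, and we fix its value. In particular, an equation $\D_t(L_0)=[A,L_0]$ is the case $B=A$ with $L=L_0-\const$.

Let $\eta=(\eta^+,\eta^-)$ be a pair of arbitrary functions, and let $L'[\eta]$ be the variation of~$L$ in the direction~$\eta$.

\begin{theorem}\label{thm:Lax}
Let $n\geqslant2$, and let~\eqref{eq:Lax} be a Lax pair with local coefficients for an essentially nonlinear equation~$\cL_F$. Then the associated covering is trivial, and
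\begin{equation}\label{eq:Gauge}
L'[\eta]=Y_\eta L-LX_\eta\quad\text{for all }\eta .
\end{equation}
Here $X_\eta$ and $Y_\eta$ are matrix differential operators whose coefficients are linear differential expressions in~$\eta$ with local coefficients.
\end{theorem}

\begin{proof}
Over the field of local functions, let $Z$ be the $\cD$-module generated by the components of~$\phi$ with the relations $L\phi=0$. It is finitely generated and torsion, and $\D_t\phi=A\phi$ makes it a $\bD$-module. Take the real and imaginary parts of the elements of a basis of~$Z$ as nonlocal variables. The resulting covering is small, and hence trivial. In particular, $\phi'$ is polynomial in~$k$.

Each component $\phi^j$ satisfies an equation $\sum_\nu p_\nu\D^\nu\phi^j=0$ given by a nonzero operator~$P$ with local coefficients. Thus $(\phi^j)'=-P^{-1}\circ\sum_\nu(\D^\nu\phi^j)\,p_\nu'$, and so the coefficients of~$\phi'$ lie in~$Z$. This means that $\phi'[\eta]=X_\eta\phi$ with $X_\eta$ of the stated form. The variation of $L\phi=0$ is $(L'[\eta]+LX_\eta)\phi=0$, identically in the derivatives of~$\eta$. By the definition of~$Z$, this is equivalent to~\eqref{eq:Gauge}.
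\end{proof}

The identity~\eqref{eq:Gauge} says that every variation of~$\psi$ acts on the spectral problem as an infinitesimal gauge transformation. The operator $X_\eta$ vanishes outside the support of~$\eta$, so a localized perturbation of~$\psi$ leaves the eigenfunctions unchanged elsewhere, to first order. Moreover, setting $A=X_\eta$ and $B=Y_\eta$ turns the same~$L$ into a Lax operator for an arbitrary evolution equation $u_t=\eta$. In this sense the Lax pair is fake.

The conclusion persists in a natural form if the coefficients may contain nonlocal terms like the mean field of the Davey--Stewartson system.

\begin{theorem}\label{thm:LaxNonlocal}
Let $n\geqslant2$, and let~\eqref{eq:Lax} be a Lax pair with a square matrix~$L$ and with coefficients in a constrained covering of an essentially nonlinear equation~$\cL_F$. Then~\eqref{eq:Gauge} holds with finite sums $X_\eta=\sum_j(R_j\eta)X_j$ and $Y_\eta=\sum_j(R_j\eta)Y_j$, where $R_j\in\cQ^2$ and $X_j$, $Y_j$ are matrices over~$\cD$.
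\end{theorem}

\begin{proof}
Let $Z_1$ be the $\bD$-module generated by~$\phi$ with the relations $L\phi=0$, $\D_t\phi=A\phi$. Let $Z_2$ be generated by~$\chi$ with $L^\dagger\chi=0$, $\D_t\chi=-B^\dagger\chi$. Both systems are compatible by~\eqref{eq:Lax}, and both modules are torsion. By Lemma~\ref{lem:ModVar}, the module $Z=Z_2\otimes Z_1$ has a variation, and so does its localization $\hat Z=\cQ\otimes_{\cD}Z$. The latter is torsion-free and thus has no finite part.

Regard $\cQ^2$ as a $\bD$-module via the right-hand side of~\eqref{eq:LambdaT}. For a module~$N$, write $\operatorname{Div}N=\sum_a\D_aN$. Consider $h=\chi^{\mathsf T}L'\phi\in Z\otimes\cQ^2$. The first variation of the last equation in~\eqref{eq:Lax} gives $\D_t(L'\phi)=BL'\phi-LA'\phi$. Hence
\[
\D_th=-(B^\dagger\chi)^{\mathsf T}L'\phi+\chi^{\mathsf T}BL'\phi-\chi^{\mathsf T}LA'\phi\in\operatorname{Div}(Z\otimes\cQ^2).
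\]
Integration by parts, $z\otimes(R_\alpha)\mapsto(R_\alpha^\dagger\otimes z)$, identifies the quotient of $Z\otimes\cQ^2$ by its divergences with~$\hat Z^2$. It takes $\D_t$ to $\D_t+\ell^\dagger$. The image of~$h$ therefore satisfies~\eqref{eq:Lin} with $U^\epsilon_\alpha=f^\epsilon_\alpha$, and it vanishes by Proposition~\ref{pro:Vanishing}.

Put $K=Z_1\otimes\cQ^2$. Integrating by parts in~$\chi$ instead, we identify the same quotient with $K^N/LK^N$, and the class of~$h$ with that of~$L'\phi$. Thus $L'\phi=-L\sum_jX_j\phi\otimes R_j$ for some $X_j$ and~$R_j$. As in the previous proof, this is equivalent to~\eqref{eq:Gauge}.
\end{proof}

\section{B\"acklund transformations}\label{sec:BT}

\begin{definition}
A \emph{B\"acklund transformation} from~$\cL_S$ to an equation~$\tilde\cL$ of the form~\eqref{eq:N} is a small covering of~$\cL_S$ that is also a covering of~$\tilde\cL$. Explicitly, it carries real functions $\tilde t=\tilde x_0,\tilde x_1,\dots,\tilde x_n$ and a complex function~$\tilde\psi$ with the following properties. The matrix $(\D_\mu\tilde x_{\mu'})$ is invertible. The function $\tilde\psi$ satisfies~$\tilde\cL$ with respect to the total derivatives~$\tilde\D_\mu$ dual to the~$\tilde x_\mu$. The variables $\tilde t$, $\tilde x$ and the spatial derivatives of $\tilde\psi$ and~$\tilde\psi^*$ are functionally independent.
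\end{definition}

This definition includes auto-B\"acklund transformations and differential substitutions of any order. The new independent variables may depend on derivatives of~$\psi$ and on nonlocal variables.

\begin{theorem}\label{thm:BT}
Let $n\geqslant2$, and let $\cL_S\in\mathscr S$ and $\tilde\cL\in\mathscr N$ be analytic. Near a generic point, every B\"acklund transformation from~$\cL_S$ to~$\tilde\cL$ has the form
\[
(\tilde t,\tilde x,\tilde\psi)=\varphi(t,x,\psi,\psi^*;C).
\]
Here $C$ is a tuple of at most $n(n+3)/2+4$ real functions with $\D_\mu C=0$. For each fixed value of~$C$, $\varphi$ is a point transformation mapping $\cL_S$ to~$\tilde\cL$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:Main}, we have the $\bD$-linear projection $\lambda\colon\Omega\to\Omega_0$ and the operator~$\hat\delta$ of~\eqref{eq:HatDelta}. Let
\[
\tilde\omega^\alpha=\mathrm d\tilde u^\alpha-(\tilde\D_\mu\tilde u^\alpha)\,\mathrm d\tilde x_\mu=\delta\tilde u^\alpha-(\tilde\D_\mu\tilde u^\alpha)\,\delta\tilde x_\mu
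\]
be the basic contact forms of~$\tilde\cL$, and put $\theta^\alpha=\lambda\tilde\omega^\alpha$. The spatial derivatives $\tilde\D^\nu\tilde\omega^\alpha$ are linearly independent, whereas $\ker\lambda\simeq\Omega/\Omega_0$ is small. Hence $\theta\ne0$. The forms~$\tilde\omega^\alpha$ satisfy the linearization of~$\tilde\cL$, and therefore so do the~$\theta^\alpha$:
\begin{equation}\label{eq:Target}
\tilde\D_0\theta^\alpha=g_\alpha\tilde\D_a\tilde\D_a\theta^\alpha+\cdots,\qquad g_+=i\tilde G,\quad g_-=g_+^*.
\end{equation}
The dots denote terms of order at most one in the $\tilde\D_a$, applied to $\theta^+$ and~$\theta^-$.

\medskip\noindent{\bf 1.} \emph{The new time does not depend on the space variables.} Filter $\Omega_0=\bD^2/\bD^2(\D_t-\ell)$ by the total order in $\D_0,\dots,\D_n$. The associated graded module is the sum of two copies of $\cA[\xi_0,\dots,\xi_n]/(\xi_a\xi_a)$. By~\eqref{eq:Target}, the symbol $\tilde q$ of $\tilde\D_a\tilde\D_a$ annihilates the leading part of~$\theta$. Thus $\tilde q$ has a common factor with $\xi_a\xi_a$. Since $\tilde q$ is real and $n\geqslant2$, these two quadratic forms are proportional.

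It follows that the $\tilde\D_a$ and the~$\D_a$ span the same space. Hence $\D_a\tilde t=0$, and so $\hat\delta\tilde t=0$ because $\Omega_0$ is free over~$\cD$. The system~\eqref{eq:Target} takes the form $\D_t\theta=\tilde\ell\theta$, where $\tilde\ell$ is a matrix over~$\cD$ with principal part $\operatorname{diag}(h,h^*)\Delta$ for some $h\in\cA$.

\medskip\noindent{\bf 2.} \emph{The linearized transformation has order zero.} Write $\theta=R\,\delta u$ with a matrix~$R$ over~$\cD$, so that $\D_t(R)+R\circ\ell=\tilde\ell\circ R$. The leading component~$r$ of~$R$ satisfies $(h-i\beta)r^+_\beta=0$ and $r^-_{-\beta}=(r^+_\beta)^*$. Hence $r$ is diagonal or antidiagonal, with two nonzero entries. Therefore $R$ is invertible over~$\cQ$, and $\operatorname{ord}R^{-1}=-\operatorname{ord}R$.

The quotient $Z=\Omega_0/(\cD\theta^++\cD\theta^-)$ is a torsion $\bD$-module. Right multiplication by~$R^{-1}$ embeds it into $(\cQ/\cD)^2$, so it has no finite part by Lemma~\ref{lem:Denom}. The classes $c_\alpha$ of $\delta u^{-\alpha}$ satisfy~\eqref{eq:Lin} with $U^\epsilon_\alpha=-f^{-\alpha}_{-\epsilon}$. This matrix is nondegenerate by Lemma~\ref{lem:ClassS}. Lemma~\ref{lem:ModVar} and Proposition~\ref{pro:Vanishing} give $Z=0$. Thus $R^{-1}$ is a differential operator, and so $\operatorname{ord}R=0$. In other words, $\theta^\alpha=r_\alpha\,\delta u^{\varepsilon\alpha}$ with $r_\alpha\in\cA\setminus\{0\}$ and a fixed sign~$\varepsilon$.

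\medskip\noindent{\bf 3.} \emph{The transformation does not involve derivatives.} We argue as in B\"acklund's classical theorem on contact transformations. Extend $\hat\delta$ to the exterior algebra of~$\Omega_0$ by $\hat\delta(\delta u^\alpha_\nu)=0$. Since the lifts commute, $\hat\delta^2=0$. Write $\tilde u^\alpha_a$ and $\tilde u^\alpha_{ab}$ for derivatives with respect to~$\tilde x$. From
\[
\theta^\alpha=\hat\delta\tilde u^\alpha-\tilde u^\alpha_a\,\hat\delta\tilde x_a,\qquad
\tilde\D_a\theta^\alpha=\hat\delta\tilde u^\alpha_a-\tilde u^\alpha_{ab}\,\hat\delta\tilde x_b
\]
we obtain
\[
\tilde\D_a\theta^\alpha\wedge\hat\delta\tilde x_a=-\hat\delta\theta^\alpha\equiv0\pmod{\delta u^{\varepsilon\alpha}}.
\]
The forms $\delta u^{\varepsilon\alpha}$ and $\tilde\D_a\theta^\alpha$ constitute a basis of $\cD_1\,\delta u^{\varepsilon\alpha}$. By Cartan's lemma, each $\hat\delta\tilde x_a$ belongs to this space. This is true for both values of~$\alpha$, so $\hat\delta\tilde x_a=0$ and $\hat\delta\tilde u^\alpha=r_\alpha\,\delta u^{\varepsilon\alpha}$.

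\medskip\noindent{\bf 4.} \emph{There are finitely many parameters.} Apply Lemma~\ref{lem:Local} to $g=(\tilde t,\tilde x,\operatorname{Re}\tilde\psi,\operatorname{Im}\tilde\psi)$ and $y=(t,x,\operatorname{Re}\psi,\operatorname{Im}\psi)$, and let $\mathcal W$ be the system constructed in its proof. By step~3, the matrix $(\hat\p_yg)$ is block triangular and invertible. Hence each solution of~$\mathcal W$ with initial data close to those of~$g$ is a local diffeomorphism. It maps $\cL_S$ to~$\tilde\cL$, since $\tilde\cL$ is a relation between total derivatives of~$g$.

Suppose that $\mathcal W$ has at least $j$ parametric derivatives. Treating their initial values as additional independent variables in Riquier's theorem, we obtain an analytic $j$-parameter family of such transformations. Its derivatives with respect to the parameters give $j$ linearly independent Lie symmetries of~$\cL_S$. By~\cite[Section~4]{KP}, the Lie invariance algebra of an equation from~$\mathscr S$ has dimension at most $n(n+3)/2+4$. The number of parametric derivatives obeys the same bound.

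Thus $\mathcal W$ is a Frobenius system, with general solution $\varphi(y;C)$. The constants~$C$ are first integrals, expressed in terms of~$y$ and the parametric derivatives. Evaluating them on~$g$, we obtain functions on the covering that are annihilated by all the lifts, and hence by the~$\D_\mu$. With these functions, $g=\varphi(y;C)$.
\end{proof}

The class~$\mathscr S$ is normalized, that is, all point transformations between its equations are induced by its equivalence group~$G^\sim_{\mathscr S}$, which was found in~\cite[Section~3]{KP}. Furthermore, a linear equation has an infinite-dimensional Lie invariance algebra, whereas an equation from~$\mathscr S$ does not. We thus arrive at the following classification.

\begin{corollary}
Let $n\geqslant2$. Two analytic equations from the class~$\mathscr S$ are related by a B\"acklund transformation if and only if they are locally $G^\sim_{\mathscr S}$-equivalent. Every auto-B\"acklund transformation of such an equation is, near a generic point, a family of its point symmetries. No B\"acklund transformation relates it to a linear equation from the class~$\mathscr N$.
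\end{corollary}

\end{document}
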